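\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}
\def\HH{\mathbf{H}}\def\GG{\mathbf{G}}\def\TT{\mathbf{T}}\def\MM{\mathbf{M}}
\def\tA{\mathbf{A}}\def\BB{\mathbf{B}}\def\CC{\mathbf{C}}\def\DD{\mathbf{D}}
\def\EE{\mathbf{E}}\def\FF{\mathbf{F}}
\def\At{\widetilde{A}}\def\Dtil{\widetilde{D}}
\def\sK{\mathcal{K}}\def\sB{\mathcal{B}}
\def\pp{{\boldsymbol{p}}}\def\qq{{\boldsymbol{q}}}
\def\one{\mathbf{1}}\def\ve{\varepsilon}
\def\sign{\operatorname{sign}}\def\scn{{\rm sc}}

\title[Galois cohomology and families of Kac labelings]
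{Galois cohomology of reductive groups over fields of stability index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a quadratic extension of fields of characteristic $0$, and let $\HH$ be a connected reductive $K$-group that splits over $L$. We compute $H^1(L/K,\HH)$ in terms of continuous families of Kac labelings, indexed by orderings of $K$ and subject to one condition for each four-element fan. We determine exactly the extensions for which this description is valid. They include all those with $K$ of virtual cohomological dimension at most $2$. The extension $\C/\R$ gives the theorem of Borovoi and Timashev. We work out the answer for types $\EE_7$ and $\EE_8$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\HH$ be a connected reductive group over a field $K$ of characteristic $0$, split by a quadratic extension $L$. We study the set $H^1(L/K,\HH)$ of classes in $H^1(K,\HH)$ that become trivial over $L$. For $L=K(\sqrt{-1})$ this is the whole of $H^1(K,\HH)$ when $K=\R$, and also when $K$ is the function field of a real surface and $\HH$ is simply connected \cite{dJHS}.

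The case $K=\R$ is well understood. Building on Kac \cite{Kac} and Borovoi \cite{Bo}, Borovoi and Timashev \cite[Theorem 4.3]{BT1} identified $H^1(\R,\HH)$, for an inner form $\HH$ of a compact semisimple group, with a set of orbits of Kac $2$-labelings. They later treated all semisimple groups \cite{BT2} and all connected reductive groups \cite{BT3}. Other approaches are found in \cite{AT} and \cite{BE}, and \cite{BG} gives an algorithm for arbitrary linear $\R$-groups.

Over a field with many orderings, a cohomology class has a Kac labeling at each ordering. We call this family its \emph{signature}, and ask which families occur and whether they determine the class. Scheiderer \cite{Sch} answered both questions in virtual cohomological dimension $\le1$, where continuity is the only constraint. In dimension $2$, injectivity for simply connected groups is the Hasse principle conjectured by Colliot-Th\'el\`ene and Scheiderer. See \cite{BP} for classical groups, $\GG_2$ and $\FF_4$, and \cite{Ch} for quasi-split groups of types $\DD_4$, $\EE_6$, $\EE_7$. In this dimension the labelings at different orderings are no longer independent. For quadratic forms, the relations between signatures were found by Becker and Br\"ocker \cite{BB}.

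We find the relations for groups of all types. They involve four orderings at a time, and a family satisfying them is called \emph{admissible}. Consider two conditions on $L/K$, stated precisely in Section \ref{s:not}: (S) the stability index is at most $2$; (N) reduced norms of quaternion algebras containing $L$ are detected by signs. We prove the following.
\begin{itemize}
\item The signatures are exactly the admissible families, for every simply connected $\HH$, if and only if (S) holds.
\item The signature determines the class, for every simply connected $\HH$, if and only if (S) and (N) hold.
\item Under (S) and (N), for every connected reductive $\HH$, the set $H^1(L/K,\HH)$ is an explicit set of orbits of admissible families.
\end{itemize}
Thus the description of \cite{BT1} extends from $\C/\R$ to a class of extensions that cannot be enlarged. No bound on the cohomological dimension is assumed. We do not treat groups that are split by no quadratic extension, nor classes that survive over $L$.

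The reduction to a torus and to subgroups of rank one follows ideas of Weisfeiler \cite{W}. Over $\R$ it leads to the Reeder puzzles of \cite{BE}. Our other tool is Marshall's theory of spaces of orderings \cite{M1,M2}.

Section \ref{s:not} fixes notation and defines admissible families. Section \ref{s:forms} contains lemmas on forms over a space of orderings, and Section \ref{s:torus} turns the cohomological problem into a combinatorial one. That problem is solved in Section \ref{s:fam}. In Section \ref{s:main} we deduce our main result, Theorem \ref{t:main}, and show that its hypotheses are necessary. Section \ref{s:ex} treats $\EE_7$ and $\EE_8$.

\section{Notation}\label{s:not}

Throughout, $L/K$ is a quadratic extension in characteristic $0$, with conjugation denoted by a bar. We write the group $\At=K^\times/N_{L/K}L^\times$ additively. Let $\Omega$ be the compact space of those orderings of $K$ that do not extend to $L$. An element of $\At$ has a \emph{sign}: the continuous function $\Omega\to\F_2$ equal to $1$ where the element is negative. The signs form a group $A$, which contains the constant $1$. We write $u\le a$ if $u$ vanishes wherever $a$ does.

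For a finite $\F_2$-vector space $V$, the elements of $A\otimes V$ are called \emph{linear maps} $\Omega\to V$. Every continuous map from $\Omega$ to a finite set factors through a linear map. A \emph{subspace} $Y\subset\Omega$ is the common zero set of a subset of $A$; it is \emph{basic} if that subset can be taken finite. We denote by $A_Y$ the group of restrictions to $Y$, and by $I(Y)$ the kernel of $A\to A_Y$.

An $\F_2$-valued function is \emph{even} or \emph{odd} on a finite set according as the sum of its values is $0$ or $1$. In this paper a \emph{fan} is a four-element set $F\subset\Omega$ on which all elements of $A$ are even. It is a subspace, and $A_F$ consists of all even functions. We often call its points $1,2,3,4$. A linear map with equal values at $1,2$ has equal values at $3,4$.

Our two conditions are the following.
\begin{itemize}
\item[(S)] No subspace $Y$ can be identified with $\F_2^3$ so that $A_Y$ is the group of affine functions. In other words, $\Omega$ has stability index $\le2$.
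\item[(N)] If the signs of $u,a\in K^\times$ satisfy $u\le a$, then the hermitian form $\langle1,a\rangle$ over $L/K$ represents $u$.
\end{itemize}
Both hold if $K(\sqrt{-1})$ has cohomological $2$-dimension $\le2$, since then $I^3K$ is torsion free and equal to $2I^2K$, see \cite[Section 35]{EKM}. Condition (N) also holds for every real pythagorean field.

Let $R$ be a reduced root system with basis $\Pi$, Weyl group $W$, coroot lattice $Q^\vee$, coweight lattice $P^\vee$, and extended Dynkin diagram $\Dtil$ with marks $m_\beta$. As in \cite{BT1}, $\sK_2$ is the set of \emph{Kac $2$-labelings}: families $\pp=(p_\beta)$ of integers $\ge0$ with $\sum m_\beta p_\beta=2$ on each component of $\Dtil$. Put $\nu_\pp=\sum_{\alpha\in\Pi}p_\alpha\omega^\vee_\alpha$, where the $\omega_\alpha^\vee$ are the fundamental coweights. Each orbit of $2Q^\vee\rtimes W$ in $P^\vee$ contains exactly one $\nu_\pp$. The resulting action of $2P^\vee/2Q^\vee\simeq P^\vee/Q^\vee$ on $\sK_2$ is by automorphisms of $\Dtil$; see \cite[VI.2]{Bou} and \cite[Section 2]{BT1}.

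\begin{definition}\label{d:adm}
A \emph{twist} is a continuous map $\nu\colon\Omega\to P^\vee$ such that $\langle\alpha,\nu\rangle\bmod2$ lies in $A$ for all $\alpha\in R$. A continuous family $\pp\colon\Omega\to\sK_2$ is \emph{admissible} for $\nu$ if $\nu_{\pp(\xi)}\in\nu(\xi)+Q^\vee$ for all $\xi$, and if for every fan $F$ there exist $w_\xi\in W$ with
\begin{equation}\label{e:fan}
\sum_{\xi\in F}\big(w_\xi\,\nu_{\pp(\xi)}-\nu(\xi)\big)\in2Q^\vee .
\end{equation}
The set of admissible families is denoted by $\sK(\nu)$.
\end{definition}

\begin{construction}
Set $V=Q^\vee/2Q^\vee$. The \emph{signature} $\sign(x)$ of $x\in A\otimes V$ is the family whose value at $\xi$ is the labeling of the orbit of $\nu(\xi)+x(\xi)$. Condition \eqref{e:fan} says that $\pp|_F$ is the signature of a linear map $F\to V$, which we call a \emph{local solution}. In particular, $\sign(x)\in\sK(\nu)$.

Put $\alpha[x]=\langle\alpha,\nu+x\rangle\bmod2\in A$. A \emph{move} is a transformation
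\[x\mapsto x+u\alpha^\vee,\qquad \alpha\in R,\quad u\in A,\quad u\le\alpha[x].\]
At each point it acts trivially or by the reflection in $\alpha$, so it preserves the signature. We write $x\sim x'$ if $x$ and $x'$ are connected by moves.
\end{construction}

\section{Forms over a space of orderings}\label{s:forms}

In this section we assume (S). All statements apply equally to subspaces of $\Omega$.

A \emph{form} of rank $m$ is a tuple $h=(h_1,\dots,h_m)\in A^m$. We put $\det h=\sum h_i$ and $h+c=(h_i+c)_i$, and we denote concatenation by $(h,h')$. The function $|h|\colon\Omega\to\Z$ counts the entries equal to $1$. We write $h\approx h'$ if the ranks agree and $|h|=|h'|$. The set $D(h)$ of \emph{values} of $h$ consists of the entries of all forms $h'\approx h$. The form $h$ is \emph{isotropic} if $h\approx(0,1,\dots)$; then $D(h)=A$. It is \emph{definite} at a point if all its entries agree there. A \emph{Witt move} adds an element $u\le h_i+h_j$ of $A$ to both $h_i$ and $h_j$.

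We quote five facts. For (M4) see \cite{M1}, and for the others see \cite[Chapters 2--4]{M2}.
\begin{itemize}
\item[(M1)] Forms $h\approx h'$ are connected by Witt moves. The set $D(h,h')$ is the union of the sets $D(a,b)=\{a+u\mid u\le a+b\}$ over $a\in D(h)$, $b\in D(h')$. The forms $h,h'$ have a common value if and only if $(h,h'+1)$ is isotropic.
\item[(M2)] If $Y$ is basic and $c|_Y\in D(h|_Y)$, then $c\in D(h_1+u_1,\dots,h_m+u_m)$ for some $u_i\in I(Y)$.
\item[(M3)] (Representation theorem, under (S).) A continuous function $\Omega\to\Z$ of constant parity, whose sum over each fan is divisible by $4$, equals $m-2|h|$ for a form $h$ of some rank $m$.
\item[(M4)] (Extended isotropy theorem.) If finitely many forms have a common value on each finite subspace, then they have a common value.
\item[(M5)] (Structure theorem, under (S).) A finite subspace $Y$ is a disjoint union of points and walls $Y_j$, with $A_Y=\prod A_{Y_j}$.
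\end{itemize}
Here a \emph{wall} is a finite subspace $Y$ partitioned into at least two pairs, called \emph{columns}, such that $A_Y$ consists of the functions having the same sum on all columns. We call the sum on a column the \emph{jump}. The fans in a wall are the unions of two columns.

\begin{lemma}\label{l:iso}
{\rm(i)} On a point or a fan, a form is isotropic if and only if it has two entries $a$, $a+1$. Otherwise its only values are its entries.

{\rm(ii)} A form that is isotropic on all points and fans is isotropic. Hence the conditions $c\in D(h)$ and $D(h)\cap D(h')\ne\varnothing$ can be tested on points and fans.
\end{lemma}

\begin{proof}
(i) If $u\le a\ne1$, then $u\in\{0,a\}$. So without such a pair, Witt moves only permute the entries.

(ii) By (M1), (M4) and (M5) we may work on a wall. Sort the entries into forms $h^0$ and $h^1$ according to their jump. If one of these is nowhere definite, permute its entries separately on each column to obtain two entries $a,a+1$. Otherwise take a fan containing a column where $h^0$ is definite and a column where $h^1$ is definite. By (i), the form is not isotropic on this fan.
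\end{proof}

\begin{lemma}\label{l:real}
A continuous function $n\colon\Omega\to\{0,\dots,m\}$ equals $|h|$ for a form of rank $m$ if and only if on every fan
\begin{equation}\label{e:real}
s:=\textstyle\sum_jn(j)\ \text{ is even,\quad and }\quad0\le s-2n(j)\le2m\ \text{ for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Each entry contributes $0$ or $2$ to $s-2n(j)$, so \eqref{e:real} is necessary. Conversely, put $f=m-2n$. On a fan $F$, the function $f$ is an integral combination of four functions $(-1)^a$, with $a$ representing $A_F/\{0,1\}$. The sum of the absolute values of the coefficients is the largest of the numbers $|f(j)|$ and $|m-s+2n(j)|$. It is at most $m$ and has the parity of $m$. Adding pairs $(0,1)$, we solve the problem on $F$.

By (M3), $f=m'-2|h'|$ for a form $h'$ of some rank $m'\ge m$. If $m'>m$, then $h'$ is isotropic on all points and fans. By Lemma \ref{l:iso} we can remove a pair $(0,1)$ and continue.
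\end{proof}

\begin{lemma}\label{l:sel}
Impose on an unknown $c\in A$ finitely many conditions of the following kinds.
\begin{itemize}
\item[(a)] $c$ has a given value on a given clopen set.
\item[(b)] For given $h$ and $k$, some form $h'\approx h$ has $k$ entries equal to $c$.
\item[(c)] A linear map $y\colon\Omega\to\F_2^N$, an affine plane $E\subset\F_2^N$ and an odd function $g$ on $E$ are given, and $c+g\circ y$ has exactly one zero on every fan $F$ with $y(F)=E$.
\end{itemize}
If the system is solvable on each point and on each wall, then it is solvable on $\Omega$.
\end{lemma}

\begin{proof}
By (M4) and (M5), it suffices to express each condition, on all subspaces at once, by saying that $c$ is a value of finitely many forms. By Lemmas \ref{l:iso} and \ref{l:real}, such an expression need only be checked on a point or a fan $F$. Note that the image of $F$ under a linear map is an affine subspace.

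(a) We may assume that the condition is $c=\epsilon$ on a fiber $y^{-1}(v)$ of a linear map. Take the form with entries $\lambda\circ y$, for all affine functions $\lambda$ with $\lambda(v)=\epsilon$. It is isotropic on $F$ if $v\notin y(F)$. Otherwise it is not, and its entries are exactly the permitted elements of $A_F$.

(b) Remove pairs $a,a+1$ from $h|_F$ until none is left. Suppose that $r$ pairs were removed and that $c$ occurs $r'$ times in the rest. Then $r+r'$ is the largest multiplicity of $c$ in a form $\approx h|_F$. It is also the least number of entries that must be deleted so that $c$ is no longer a value. So we take all forms obtained from $h$ by deleting $k-1$ entries.

(c) Take the entries $\lambda\circ y$, for all affine $\lambda$ such that $\lambda+g$ has exactly one zero on $E$. If $y(F)=E$, the values on $F$ are the four permitted functions. Otherwise some affine function equals $1$ on $y(F)$ but not on all of $E$. It is a difference of two of our $\lambda$, so the form is isotropic on $F$.
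\end{proof}

\begin{corollary}\label{c:sel}
{\rm(i)} A continuous $\F_2$-valued function on a clopen set $C$, even on all fans in $C$, extends to an element of $A$.

{\rm(ii)} If $h$ has rank $\ge4k-3$, then some $h'\approx h$ has $k$ equal entries.
\end{corollary}

\begin{proof}
Both statements are clear on a point. On a wall, the function in (i) has the same jump on all columns contained in $C$, so it extends. In (ii), some $2k-1$ entries have the same jump. On each column $k$ of them agree, and we permute these to the front.
\end{proof}

The next two lemmas are needed for spinor groups.

\begin{lemma}\label{l:spin}
Let $d,u\in A$, and suppose that $u$ vanishes where $d=1$ and where the form $h$ is definite. Then $u=u_1+u_2$, where each $u_j$ lies in $D(h)+D(h)$ and vanishes where $d=1$.
\end{lemma}

\begin{proof}
Deleting one of two equal entries does not change the set where $h$ is definite. By Corollary \ref{c:sel}(ii) we may therefore assume that the rank is $\le4$. Replacing $h$ by $h+h_1$, we assume $h_1=0$. Call a fan a \emph{star} if the entries on it are $0$ and the functions with supports $\{1,2\}$, $\{1,3\}$, $\{1,4\}$.

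Let $v\in A$ vanish where $|h|=0$, and let it be identically $1$ on no star. We claim that $v\in D(h)+D(h)$, that is, $h$ and $h+v$ have a common value. By Lemma \ref{l:iso} it suffices to consider a fan on which $h$ is not isotropic. The supports of the nonzero entries are then two-element sets, any two of which meet. They form at most two edges, a triangle, or a star. The sums of two entries give all even functions supported in the union of the edges, except the function $1$ in the case of a star. This proves the claim.

We require that $u_1=0$ where $d=1$ or $|h|=0$, that $u_1=u$ where $|h|=3$, and that $u_1$ be an entry of $h$ on each star in $\{d=0\}$. The last condition is of kind (c), with $y=(h,d)$ and $g=(0,1,1,1)$. On a point, or on a wall with no such star, take $u_1=u$.

On a wall with such a star, $d$ has jump $0$ and exactly two entries of $h$ have jump $1$. So the sum of $|h|$ on each column is $2$ or $4$, and a point with $|h|=3$ is paired with a point with $|h|=1$. On such a column let $u_1$ be constant, equal to the value of $u$ at the former point. On the other columns let $u_1=0$.

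By Lemma \ref{l:sel}, $u_1$ exists on $\Omega$. The claim applies to $u_1$ and to $u+u_1$.
\end{proof}

\begin{lemma}\label{l:D4}
Let $\delta,d\in A$, let $q\colon\Omega\to\F_2$ be continuous, and put $Z=\{\delta=d=q=0\}$. Suppose that $q$ is even on every fan with at least two points in $Z$. Then there exist $e\in A$ vanishing on $Z$ and a form $g$ of rank $4$ with $|g|=\delta+2q'$, where $q'=q+de$, and where $\delta$ and $q'$ are read as integers $0$ or $1$.
\end{lemma}

\begin{proof}
It suffices to choose $e$ so that $q'$ is even on every fan with at least two points in $Z'=\{\delta=q'=0\}$. Indeed, we can then check \eqref{e:real} for $n=\delta+2q'$. The sum $s$ is even, and $n\le3$ gives $s-2n(j)\le8$. If $s-2n(4)<0$, then $n(1)+n(2)+n(3)\le1$, say $n(1)=n(2)=0$. But then $n(3)=n(4)$, a contradiction.

Put $M=\{\delta=0,\ d=1\}$ and $M_j=M\cap\{q=j\}$. We impose three conditions.
\begin{itemize}
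\item[(i)] $e=0$ on $Z$ and $e=1$ on $M_0$. Thus $Z'=Z\cup(M_1\cap\{e=1\})$.
\item[(ii)] If $q$ is odd on a fan with at least two points in $M_1$, then $e+q$ has exactly one zero on it.
\item[(iii)] If a fan has exactly one point in $Z$ and another point in $Z'$, then $q'$ is even on it.
\end{itemize}
These suffice. Let $F$ be a fan with points $1,2$ in $Z'$, not covered by (iii). We may assume that both points lie in $Z$ or both lie in $M_1$. Then $d(1)=d(2)$ and $e(1)=e(2)$, so $de$ is even. The function $q$ is even by hypothesis or by (ii), respectively.

Choose a linear map $y$ through which $\delta,d,q$ factor. It is injective on the fans in (ii) and (iii), because $q$, respectively the indicator function of $Z$, is odd there. So (ii) is of kind (c). Given (i), condition (iii) excludes certain functions $e^*\in A_F$ vanishing at the point $\xi\in F\cap Z$. Now $e|_F\ne e^*$ if and only if $e+e^*+1_{\{\xi\}}$ has exactly one zero on $F$. So (iii) is of kind (c) too, and Lemma \ref{l:sel} applies.

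On a point or a wall, any linear $e$ equal to $q+d$ on $Z\cup M$ is a solution, since then $Z'=Z$ and $e+q=1$ on $M$. On a wall, such an $e$ exists if $q$ has the same jump on all columns contained in $Z\cup M$. If $\delta$ has jump $1$, there are no such columns. If $d$ has jump $1$, each of them meets $Z$, and the hypothesis gives equal jumps.

There remains a wall on which $\delta$ and $d$ have jump $0$ and the jump of $q$ is not constant. By hypothesis no column lies in $Z$. Put $e=1$ on those columns outside $\{\delta=d=0\}$ on which $q$ has a zero, and $e=0$ on the others. Then (i) holds, and $e+q$ vanishes identically on no column. Hence it has exactly one zero on any fan on which $q$ is odd, which gives (ii). Since $e+q=0$ on $Z'$ and $de$ has jump $0$, it gives (iii) as well.
\end{proof}

\section{Reduction to a maximal torus}\label{s:torus}

In this section $L/K$ is arbitrary. Let $\HH$ be a connected reductive $K$-group split by $L$, and let $\rho\colon\HH^\scn\to\HH$ be the universal covering of its derived group. Let $\sB$ be the Weil restriction to $K$ of the variety of Borel subgroups of $\HH_L$. It is $K$-rational, so its open subset $\sB^\circ$ of Borel subgroups opposite to their conjugates has a $K$-point $B$. Then $\TT=B\cap\bar B$ is a maximal $K$-torus split by $L$, and $\sB^\circ=\HH/\TT$.

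Conjugation acts on the simple roots as $-\tau$, where $\tau$ is a diagram automorphism with $\tau^2=1$. \emph{We let $\Pi$ be the set of simple roots fixed by $\tau$, and $R$ the root system with basis $\Pi$.} By the \emph{compact form} of a split group we mean its twist over $L/K$ by the Chevalley involution. For inner forms of it, $\tau=1$ and $R$ is the whole root system.

Let $X^\vee$ be the cocharacter lattice of $\TT$. Since $\TT$ is a product of copies of $\mathbb{G}_m$, $R_{L/K}\mathbb{G}_m$ and the norm one torus, we have
\[H^1(K,\TT)=\At\otimes\Lambda,\qquad\Lambda=\{\chi\in X^\vee\mid\bar\chi=-\chi\}\big/\{\chi-\bar\chi\mid\chi\in X^\vee\}.\]
For $\TT^\scn=\rho^{-1}(\TT)$ this gives $\At\otimes V$.

The subgroup of $\HH^\scn$ of rank one attached to $\alpha\in R$ is $\mathbf{SU}\langle1,t_\alpha\rangle$ for a unique $t_\alpha\in\At$. Its $H^1$ is the quotient of $K^\times$ by the group of nonzero values of $\langle1,t_\alpha\rangle$. Twisting by $x\in H^1(K,\TT)$ adds $\langle\alpha,x\rangle$ to $t_\alpha$. The subgroup with root system $R$ is a twist, by an element of $\At\otimes P^\vee$, of the compact form, for which all $t_\alpha$ are $0$. Hence $t_\alpha$ is additive in $\alpha$, and every additive system $(t_\alpha)$ comes from some group.

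\begin{proposition}\label{p:torus}
{\rm(i)} The map $H^1(K,\TT)\to H^1(L/K,\HH)$ is surjective.

{\rm(ii)} Elements $x,x'$ have the same image if and only if $x'=x+\rho(y)$ for some $y\in\At\otimes V$ with trivial image in $H^1(K,{}_x\HH^\scn)$.

{\rm(iii)} If $\HH=\HH^\scn$, they have the same image if and only if they are connected by steps $x\mapsto x+u\alpha^\vee$, where $\alpha\in R$ and $u\in\At$ is represented by the hermitian form $\langle1,a\rangle$ with $a=t_\alpha+\langle\alpha,x\rangle$.
\end{proposition}

\begin{proof}
(i) Twisting $\sB$ by a class $z$ that is trivial over $L$ gives a variety isomorphic to $\sB$. So ${}_z(\HH/\TT)$ has a $K$-point, and $z$ comes from $\TT$ by \cite[I.5.4]{Se}.

(ii) By twisting we may assume $x=0$. If $x'$ is represented by the cocycle $g^{-1}\,{}^s\!g$, write $g=\rho(\tilde g)z$ with $z$ central, and let $y$ be the class of $\tilde g^{-1}\,{}^s\tilde g$. The converse is clear.

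(iii) A step preserves the image, because $u\alpha^\vee$ dies in a subgroup of ${}_x\HH$ of rank one. Conversely, assume $x=0$. Then $x'$ is the class of the fiber of $\HH\to\sB^\circ$ over some $K$-point $B'$.

Write the longest element of the absolute Weyl group as $w_{J_1}\cdots w_{J_N}$ with lengths adding up, where the $J_k$ are $\tau$-orbits of simple roots and $w_J$ is the longest element for $J$. A Borel subgroup $B''$ opposite to $B$ determines a chain $B=B_0,\dots,B_N=B''$ with successive relative positions $w_{J_k}$. As $B''$ varies, $B_k$ fills a Schubert cell whose closure contains $B$. The Weil restriction of this closure is geometrically irreducible and meets $\sB^\circ$. So all $B_k$ lie in $\sB^\circ$ for general $B''\in\sB(K)$. The same holds for the chain from $B'$ to $B''$.

Twisting at each link, we reduce to the case where $B$ and $B'$ lie in a parabolic subgroup $P$ whose type is a $\tau$-orbit $J$. Let $\MM$ be the derived group of the Levi subgroup $P\cap\bar P$. Then $B'$ lies in the $\MM$-orbit of $B$, so $x'$ comes from the kernel of $H^1(K,\TT\cap\MM)\to H^1(K,\MM)$. If $\#J=2$, then $\TT\cap\MM=R_{L/K}\mathbb{G}_m$ and $x'=0$. If $J=\{\alpha\}$, we obtain one step.
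\end{proof}

\begin{corollary}\label{c:torus}
Let $\HH=\HH^\scn$, and let $\nu$ be a twist such that $\langle\alpha,\nu\rangle\bmod2$ is the sign of $t_\alpha$. The signature induces a map
\begin{equation}\label{e:sign}
H^1(L/K,\HH)\to\sK(\nu).
\end{equation}
Under {\rm(N)}, two elements of $\At\otimes V$ define the same class if and only if their signs are connected by moves.
\end{corollary}

\begin{proof}
Each step induces a move. Under (N), each lift of a move is a step. This includes the elements $u\alpha^\vee$ with $u$ of sign $0$, which generate the kernel of $\At\otimes V\to A\otimes V$.
\end{proof}

Applied to a real closure $K_\xi$, the corollary shows that the labeling at $\xi$ describes the image of the class in $H^1(K_\xi,\HH)$.

\section{Families of Kac labelings}\label{s:fam}

\begin{theorem}\label{t:fam}
Assume {\rm(S)}, and let $\nu$ be a twist for a root system $R$.

{\rm(i)} Every $\pp\in\sK(\nu)$ is the signature of some $x\in A\otimes V$.

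{\rm(ii)} If {\rm(N)} holds and $\sign(x)=\sign(x')$, then $x\sim x'$.
\end{theorem}

\begin{proof}
We may assume that $\Omega\ne\varnothing$ and that $R$ is irreducible. We are free to shift the origin in $A\otimes V$. For $\GG_2,\FF_4,\EE_6,\EE_8$, the index of $Q^\vee$ in $P^\vee$ is odd, so we may arrange $\alpha[x]=\langle\alpha,x\rangle$. We use the coordinates $\ve_i$ of \cite[Planches]{Bou}.

\smallskip\noindent\emph{Type $\tA_\ell$.}
Here $x$ is a form $h$ of rank $\ell+1$ with fixed determinant, the moves are the Witt moves, and the signature amounts to $|h|$. Apply Lemma \ref{l:real} and (M1). The case of rank $3$ and determinant $0$ shows that a clopen set meeting no fan in exactly three points is the zero set of a linear map to $\F_2^2$.

\smallskip\noindent\emph{Type $\GG_2$.}
The subsystem $\tA_2$ of long roots has the same space $V$ and the same two orbits in it.

\smallskip\noindent\emph{Type $\CC_\ell$.}
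Here $x$ is a form $h$ of rank $\ell$. For a fixed $d\in A$, the roots $\ve_i-\ve_j$, $\ve_i+\ve_j$, $2\ve_i$ have $\alpha[x]=h_i+h_j$, $h_i+h_j+d$, $d$, respectively. The signature amounts to the restriction of $|h|$ to $Y=\{d=0\}$, and (i) follows from Lemma \ref{l:real} on $Y$. Using (M2) and (M1) to match one entry at a time, we obtain:
\begin{itemize}
\item[(C)] If $Y$ is basic and $h,h'$ are forms of equal rank with $|h|=|h'|$ on $Y$, then they are connected by Witt moves and by additions of elements of $I(Y)$ to entries.
\end{itemize}
This gives (ii).

\smallskip\noindent\emph{Coordinates for $\BB_\ell$ and $\DD_\ell$.}
The lattice $Q^\vee$ is the direct sum of the span of the $\ve_i-\ve_j$ and of $\Z\sigma$, where $\sigma=2\ve_\ell$. Accordingly $x=(h,e)$, where $h$ is a form of rank $\ell$ with fixed determinant and $e\in A$. The roots $\ve_i-\ve_j$ give the Witt moves on $h$. For a fixed $d\in A$, the root $\ve_i+\ve_j$ gives the moves
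\begin{equation}\label{e:Dmove}
(h_i,h_j,e)\mapsto(h_i+u,\,h_j+u,\,e+u),\qquad u\le h_i+h_j+d .
\end{equation}
In type $\BB_\ell$ we have $d=0$, and the short roots allow us to add to $e$ any $u\le h_i$. We claim:
\begin{itemize}
\item[(Sp)] If $u$ vanishes where $d=1$ and where $h$ is definite, then Witt moves and moves \eqref{e:Dmove} connect $(h,e)$ to $(h,e+u)$.
\end{itemize}
By Lemma \ref{l:spin} we may assume that $u$ is a sum of two values of $h$. By (M1), Witt moves then achieve $u\le h_1+h_2$. Apply the Witt move with this $u$, then \eqref{e:Dmove} with the same $u$, and undo the preparatory Witt moves.

\smallskip\noindent\emph{Type $\BB_\ell$.}
The signature consists of $|h|$ and the restriction of $e$ to $\{|h|=0\}$. Lemma \ref{l:real} and Corollary \ref{c:sel}(i) give (i). For (ii) we may assume $h=h'$. By Lemma \ref{l:spin}, $e+e'$ is a sum of values of the form $(0,h)$. Each such value is $\le a$ for some $a\in D(h)$, so it can be added to $e$.

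\smallskip\noindent\emph{Type $\DD_\ell$, $\ell\ge4$, assertion} (i).
Put $U=\{d=1\}$, and let $C$ be the set where $d=0$ and $h$ is definite. The signature consists of
\[|h|\ \text{ outside }U,\qquad e\ \text{ on }C,\qquad\epsilon:=e+\tbinom{|h|}2\bmod2\ \text{ on }U.\]
Given $\pp$, choose $h$ on $\{d=0\}$ by Lemma \ref{l:real}, and extend it to $\Omega$ with the required determinant. Choose $e$ with the required values on $C$ by Corollary \ref{c:sel}(i). Let $f$ be the error in $\epsilon$ on $U$, extended by zero.

The function $f$ is even on every fan with points $1,2$ in $C$. To see this, we may assume $3,4\in U$. A local solution agrees with $(h,e)$ at $1,2$, so it differs from it by the same vector $(v,v')$ at $3$ and at $4$, with $|v|$ even. Then
\[f(j)=v'+\tbinom{|v|}2+h(j)\cdot v\qquad(j=3,4).\]
All coordinates of $h(3)+h(4)=h(1)+h(2)$ are equal, whence $f(3)=f(4)$.

By repeated use of Corollary \ref{c:sel}(ii), we may assume $h=(g+c,h'')$, where $g$ has rank $4$, has first entry $0$, and is definite exactly where $h$ is. Put $\delta=\det g$ and $q=\binom{|g|}2+f$. The set $Z$ of Lemma \ref{l:D4} is $C$, and the hypothesis of that lemma holds because $g$ vanishes on $C$. We obtain $e'$ vanishing on $C$, and a form $g'$ such that $|g'|=|g|$ outside $U$ and
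\[|g'|\equiv|g|+2(f+e')\pmod4\quad\text{on }U.\]
Passing to $\big((g'+c,h''),\,e+e'\big)$ changes $\epsilon$ by $f$ on $U$ and preserves the other data. This proves (i).

\smallskip\noindent\emph{Type $\DD_\ell$, assertion} (ii).
We use Witt cancellation in the following form. Lift $d$ to $\At$, and write $1\in\At$ for the class of $-1$. Let $\mathbf{S}_\ell$ be the twist of the compact form of $\mathbf{SO}_{2\ell}$ by $d\otimes\frac12\sum\ve_i$. An element $h\in\At^\ell$ defines a class $[h]\in H^1(K,\mathbf{S}_\ell)$. By Proposition \ref{p:torus}(ii) and Corollary \ref{c:torus}, two elements with equal determinants define the same class if and only if their signs are connected by moves, the coordinate $e$ being ignored. We have
\begin{equation}\label{e:cancel}
[h,a,a+d+1]=[h',a,a+d+1]\quad\Longrightarrow\quad[h]=[h'].
\end{equation}
Indeed, after twisting $\mathbf{S}_{\ell+2}$ by $(0,\dots,0,a,a+d+1)$, the subgroup attached to $\ve_{\ell+1}+\ve_{\ell+2}$ is a split $\mathbf{SL}_2$. The centralizer of a split maximal torus of this $\mathbf{SL}_2$ is a Levi subgroup of a parabolic $K$-subgroup, and it is the direct product of $\mathbf{S}_\ell$ and a form of $\mathbf{GL}_2$. The inclusion of such a Levi subgroup is injective on $H^1$, see \cite[XXVI.5.10]{SGA}.

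Let $(h,e)$ and $(h',e')$ have the same signature. Then $|h|-|h'|=2k$, where $k=0$ outside $U$ and $k\equiv e+e'\pmod2$ on $U$. For large $r$, Lemma \ref{l:real} on $U$ gives a form $g$ of rank $2r$ with $|g|=r+k$ on $U$. Let $g_0$ be a constant form of rank $2r$ with $|g_0|=r$. Put $g^\sharp=(g,g+d+1)$, and similarly for $g_0$. Then $(h,g_0^\sharp)\approx(h',g^\sharp)$, and the moves \eqref{e:Dmove} transform $g^\sharp$ into $g_0^\sharp$.

Lift $h,h'$ to $\At^\ell$ with equal determinants. Repeated use of \eqref{e:cancel} gives $[h]=[h']$. Hence $(h,e)\sim(h',e'')$ for some $e''$. Comparing signatures, we see that $e'+e''$ vanishes on $C\cup U$, and (Sp) finishes this case.

\smallskip\noindent\emph{Coordinates for $\EE_\ell$.}
The space $V$ carries the quadratic form $q_0(v)=\frac12(v,v)\bmod2$. The images of the roots are the vectors outside the radical with $q_0=1$; see \cite[VI.4, Exercises 1--3]{Bou}. We may identify $V$ with $\F_2^6$, with $\F_2^7$, or with the even vectors of $\F_2^9$, so that
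\[q_0(v)=\tbinom{|v|}2,\qquad\langle v,v'\rangle=|v|\,|v'|+v\cdot v' .\]
The vectors with $|v|=2$ give the Witt moves. We write $\one$ for the vector $(1,\dots,1)$.

\smallskip\noindent\emph{Type $\EE_6$.}
Put $\kappa(v)=0$ for $v=0$, $\kappa(v)=1$ if $q_0(v)=1$, and $\kappa(v)=2$ otherwise. Each coset of $Q^\vee$ contains three labelings, so the signature amounts to the function $\kappa=\kappa(x)$. Admissibility implies:
\begin{itemize}
\item[(E)] If $\kappa$ vanishes at two points of a fan, then it has equal values at the other two.
\end{itemize}
Under (E), the function $n=2\kappa$ satisfies \eqref{e:real} with $m=6$. So there is a form $x^0$ with $|x^0|=2\kappa$, which we call \emph{normal}. It has the required signature, and this proves (i).

For (ii) we show that $x\sim x^0$. By Corollary \ref{c:sel}(ii) we can make $x$ orthogonal to a root. Applying an element of $W$, we take this root to be $\one$, so that $\det x=0$. Using the corollary again, we get $x=(c,c,g)$ with $\det g=0$. Put
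\[\beta=(1,1,0,0,0,0),\quad\gamma=(0,0,1,1,0,0),\quad\sigma=(0,0,1,1,1,1).\]
Then $x$ takes values in $\Sigma=\{\beta,\sigma\}^\perp$. The hyperplane $\sigma^\perp$ is the space $V$ of a subsystem $\DD_5$. Its four orbits are $\{0\}$, $\{\sigma\}$, the set $\{q_0=1\}$, and the rest.

We look for $x''=(c'',c'',g'')\approx x^0$ with $c''=c$ on $\{\kappa=2\}$. Such an $x''$ takes values in $\Sigma$ and has the same $\DD_5$-signature as $x$, so that $x\sim x''\sim x^0$. By Lemma \ref{l:sel} it suffices to find $x''$ on points and walls. On $\Sigma\smallsetminus\{\one\}$ we have $|v|=2\kappa(v)$. So we need only modify $x$ to avoid the value $\one$, keeping it linear, $\Sigma$-valued, and of the same $\DD_5$-signature.

On a point, replace $\one$ by $\beta$. On a wall, let $v\in\Sigma$ be the jump of $x$, and change the pairs of values on the columns as follows.
\begin{itemize}
\item If $v\notin\{\sigma,\beta,\one\}$, replace $(\one,\one+v)$ by $(\beta,\beta+v)$.
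\item If $v=\sigma$, replace $(\one,\beta)$ by $(\gamma,\gamma+\sigma)$.
\item If $v\in\{\beta,\one\}$, each column has exactly one point with $q_0=1$. Replace its values by $(\gamma,0)$, $(\gamma+\sigma,\sigma)$ or $(\beta,\beta+\gamma)$, according to the orbit at the other point. The new jump is $\gamma$.
\end{itemize}

\smallskip\noindent\emph{Type $\EE_8$.}
There are again three labelings, so the signature is $\kappa$, and it satisfies (E). By Corollary \ref{c:sel}(ii) with $k=3$, we can make the first three of the nine entries of $x$ equal. Then $x$ is orthogonal to a fixed subsystem $\tA_2$, and takes values in the space $V$ of the complementary $\EE_6$. Both assertions follow from the previous case.

\smallskip\noindent\emph{Type $\EE_7$.}
The radical of $V$ is $\{0,\one\}$. After a shift, $\alpha[x]=\langle\alpha,x\rangle+d\,|\alpha|$ for a fixed $d\in A$. The function $q=q_0(x)+d\,|x|$ is invariant under moves. Write
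\[x=\big(z+(c+d),\ c\big),\qquad z\in A^6,\ c\in A;\qquad\text{then}\quad q=q_0(z)+c+d+cd .\]
The roots with last coordinate $0$ fix $c$ and act on $z$ as in type $\EE_6$. Let $Z=\{d=0,\ z=0\}$ be the set where $x$ is fixed by $W$. On $Z$ we have $x=q\one$. There are four labelings where $d=0$ and two where $d=1$, see \cite[Section 5]{BT1}. So the signature amounts to the pair $(Z,q)$.

Let an admissible pair be given. By Corollary \ref{c:sel}(i), $q|_Z$ extends to some $c\in A$. Put $\kappa=0$ on $Z$. Elsewhere put $\kappa=1$ or $2$ according as $q+c+d+cd$ is $1$ or $0$. On a fan with a local solution $(\tilde z,\tilde c)$, this last function equals $q_0(\tilde z)+(c+\tilde c)(1+d)$. So $\kappa$ is a function of the linear map $(\tilde z,d,c+\tilde c)$, which vanishes on $Z$. Hence $\kappa$ satisfies (E), and a normal $z$ with this $\kappa$ proves (i).

For (ii), call $x$ \emph{good} if $z\ne0$ wherever $d=1$. Two good elements with the same signature and the same $c$ have the same $\kappa(z)$, so they are equivalent. A form whose last two entries agree is good. By Corollary \ref{c:sel}(ii) and the case $\EE_6$, we may thus assume that $x$ is good and $z$ is normal, and likewise for $x'$. Then $|z|\in\{2,4\}$ outside $Z$, and so $2\le|x|\le5$ there. It follows that every form $\approx x$ is good, and likewise for $x'$. It remains to find a common value of $x$ and $x'$, for which we use Lemma \ref{l:iso}.

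On a point there is clearly a common value. On a fan disjoint from $Z$, the function $|z|-1$ satisfies \eqref{e:real} with $m=4$, so $x$ is isotropic. On a fan $F$ meeting $Z$, all entries of $x$ and $x'$ belong to the set of elements of $A_F$ equal to $q$ on $F\cap Z$. This set has $1$, $2$ or $4$ elements. Since $x$ is not definite outside $Z$, its entries include at least $1$, $2$ or $3$ of them, respectively. The same is true of $x'$, so the two forms share an entry.

\smallskip\noindent\emph{Type $\FF_4$.}
The long roots $\ve_i-\ve_j$ with $i,j\le3$, and the short roots orthogonal to them, form two subsystems $\tA_2$. Their coroots span a sublattice of index $3$ in $Q^\vee$. So $V=V_1\oplus V_2$ and $x=(z,r)$, and the moves of type $\tA_2$ apply to each component separately.

Let $Y=\{z=0\}$. The subsystem $\{\pm\ve_i\pm\ve_j\mid i<j\le3\}$ has $h=z$, $d=0$ and $0\ne\sigma\in V_2$. By (Sp) and its conjugates under the second $\tA_2$, we can add to $r$ any element of $I(Y)\otimes V_2$. There are three labelings, so the orbits are $\{0\}$, $V_2\smallsetminus\{0\}$ and $V\smallsetminus V_2$. The signature is therefore the pair of sets $Y_0=\{x=0\}\subset Y$.

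For an admissible family, neither set meets a fan in exactly three points. Choosing $z$ and $r$ with zero sets $Y$ and $Y_0$ gives (i). For (ii), first make $z=z'$, and then apply (C) to $r$ and $r'$, identifying $V_2$ with $\F_2^3/\langle\one\rangle$.
\end{proof}

\section{Galois cohomology}\label{s:main}

Let $\HH$, $R$, $\Lambda$ and $t_\alpha$ be as in Section \ref{s:torus}. Let $V_0$ be the kernel of $\rho\colon V\to\Lambda$, and choose a complement $\Lambda_1$ to its image. Elements of $V_0$ pair evenly with all roots in $R$, so $V_0\subset2P^\vee/2Q^\vee$. Thus $A\otimes V_0$ acts on families of labelings, pointwise, by automorphisms of $\Dtil$. For each $b\in\At\otimes\Lambda_1$ choose a twist $\nu_b$ such that $\langle\alpha,\nu_b\rangle\bmod2$ is the sign of $t_\alpha+\langle\alpha,b\rangle$ for all $\alpha\in\Pi$.

\begin{theorem}\label{t:main}
Let $L/K$ be a quadratic extension in characteristic $0$ satisfying {\rm(S)} and {\rm(N)}, and let $\HH$ be a connected reductive $K$-group split by $L$. Then each set $\sK(\nu_b)$ of admissible families of Kac $2$-labelings is stable under $A\otimes V_0$, and there is a bijection
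\[\bigsqcup_{b\in\At\otimes\Lambda_1}\sK(\nu_b)\big/(A\otimes V_0)\ \overset{\sim}{\longrightarrow}\ H^1(L/K,\HH).\]
\end{theorem}

To obtain the image of $\pp\in\sK(\nu_b)$, choose $x\in\At\otimes V$ whose sign has signature $\pp$, and take the class of $b+\rho(x)\in H^1(K,\TT)$.

\begin{proof}
By Proposition \ref{p:torus}(i), every class comes from some $b+\rho(x)$. By part (ii) of that proposition, $b$ is determined by the class. Moreover, $x$ and $x'$ give the same class if and only if $x$ and $x'+f$ have the same image in $H^1(K,{}_b\HH^\scn)$ for some $f\in\At\otimes V_0$. By Corollary \ref{c:torus} and Theorem \ref{t:fam}, the signature identifies $H^1(L/K,{}_b\HH^\scn)$ with $\sK(\nu_b)$. Under this identification, translation by $f$ becomes the action of the sign of $f$ on families.
\end{proof}

Take $K=\R$ and $\HH={}_\qq\GG$ as in \cite{BT1}, and put $\Phi=X^\vee/Q^\vee$. Then $\Omega$ is a point, $V_0\simeq\Phi[2]$ and $\Lambda_1\simeq\Phi/2\Phi$. The set $\sK_2^{(\qq)}$ of \cite{BT1} is the disjoint union of the sets $\sK(\nu_\qq+\chi)$ over $\chi\in\Phi$, and an element $\chi'\in\Phi$ carries the piece with index $\chi$ to the piece with index $\chi+2\chi'$. So the left-hand side in Theorem \ref{t:main} is $\sK_2^{(\qq)}/\Phi$, and we recover \cite[Theorem 4.3]{BT1}.

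We now show that the hypotheses cannot be weakened.

\begin{theorem}\label{t:sharp}
Let $L/K$ be any quadratic extension in characteristic $0$, and let $\HH$ run over the simply connected semisimple $K$-groups split by $L$.

{\rm(i)} The map \eqref{e:sign} is surjective for all $\HH$ if and only if {\rm(S)} holds.

{\rm(ii)} It is injective for all $\HH$ if and only if {\rm(S)} and {\rm(N)} hold.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{t:fam} and Corollary \ref{c:torus}. Injectivity for the groups $\mathbf{SU}\langle1,a\rangle$ is exactly (N). Suppose that (S) fails on a subspace $Y\simeq\F_2^3$, and let $a,b,c\in A$ restrict to the coordinates on $Y$.

The function $n$ equal to $4$ on $\{a=b=c=0\}$ and to $2$ elsewhere satisfies \eqref{e:real} with $m=6$. So it is an admissible family for the compact form of type $\tA_5$. Its sum over $Y$ is $18$, whereas the sum of $|h|$ over $Y$ is divisible by $4$ for every form $h$. Thus surjectivity fails.

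In type $\BB_3$ take $h=(a,b,a+b+1)$. Since $|h|>0$ everywhere, $(h,0)$ and $(h,c)$ have the same signature. On $Y$, each $\alpha[x]$ is a nonconstant affine function of $a$ and $b$, so in any move $u$ restricts to $0$ or to $\alpha[x]$. Hence on $Y$ the moves only permute the entries of $h$, and keep $e$ in the span of $1,a,b$. So $(h,0)\not\sim(h,c)$, and injectivity fails by Proposition \ref{p:torus}(iii).
\end{proof}

\section{Example: forms of $\EE_7$ and $\EE_8$}\label{s:ex}

Assume (S) and (N). As a test field we use $K_0=\R((s))((t))$, with $L_0=K_0(\sqrt{-1})$. Its four orderings form a fan, and $\At=A$ has order $8$. Simply connected groups over $L_0$ have trivial $H^1$ by \cite{BrT}.

Let $\HH$ be the compact form of type $\EE_8$. Then $H^1(L/K,\HH)$ is the set of continuous functions $\kappa\colon\Omega\to\{0,1,2\}$ satisfying (E). The values $0,1,2$ correspond to the compact real form, to $\mathbf{EIX}$, and to the split form $\mathbf{EVIII}$. Over the function field of a real surface, and over $K_0$, this lists all groups of type $\EE_8$ up to isomorphism. For $K_0$, the function $\kappa$ has $0$, $1$, $2$ or $4$ zeros, so
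\[\#H^1(K_0,\HH)=16+4\cdot8+6\cdot2+1=61 .\]

Let $\HH$ be simply connected of type $\EE_7$, with $d\in A$ as in Section \ref{s:fam}. Then $H^1(L/K,\HH)$ is the set of pairs $(Z,q)$, where $Z\subset\{d=0\}$ is clopen, $q\colon\Omega\to\F_2$ is continuous, and the following conditions hold for every fan with points $1,2$ in $Z$:
\begin{itemize}
\item $3\in Z$ if and only if $4\in Z$;
\item if $d=0$ on the fan, then $q$ is even on it; otherwise $q(3)=q(4)$.
\end{itemize}
Over $K_0$ there are $136$ such pairs for $d=0$ (for instance, for the compact form), $16$ for $d=1$ (for instance, for the split form), and $56$ for each of the six nonconstant $d$.

For the adjoint group, both $V_0$ and $\Lambda_1$ have order $2$, and $f\in A$ acts by $q\mapsto q+f(1+d)$. By Theorem \ref{t:main}, the number of adjoint $K_0$-groups of type $\EE_7$ split by $L_0$ is
\[136/8+16+6\cdot56/4=117 .\]

\end{document}
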